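\documentclass[11pt]{article}
\title{Which classical superintegrable systems are linearizable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcounter{rmk}
\newenvironment{remark}%
{\par\medskip\refstepcounter{rmk}\noindent\textbf{Remark \thermk:}}%
{\hfill$\blacksquare$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a maximally superintegrable
system with algebraic first integrals to be reducible to linear equations by
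analytic changes of coordinates and time. It holds in every dimension and for
integrals of every order, and it involves only the genus and the moduli of a
curve attached to each orbit. We use it to disprove the conjecture of Gubbiotti
and Nucci that all two-dimensional superintegrable systems are linearizable.
The counterexamples are an analytic potential in the Euclidean plane, which
extends to every higher dimension, and a geodesic flow with a cubic integral.
Order three is the lowest at which the conjecture can fail.
\end{abstract}

\section{Introduction}

In 1965 the potentials in the Euclidean plane with two quadratic first integrals
besides the energy were classified in \cite{Fris}. They form four families,
$V_{\rm I},\dots,V_{\rm IV}$. These are basic examples of Hamiltonians
\begin{equation}
H=\half\sum_{i,j=1}^n g^{ij}(q)p_ip_j+V(q),\qquad n\geq 2,
\label{ham}
\end{equation}
that have $2n-1$ independent first integrals, i.e., that are maximally
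superintegrable. Many others have been found since, among them the
Tremblay--Turbiner--Winternitz (TTW) system \cite{TTW}.

Such systems often conceal linear equations. The reduction method of
\cite{Nucci96} exhibits them for the Kepler problem \cite{NucLeach} and for a
non-separable system \cite{NucPost}. In 2016 Gubbiotti and Nucci \cite{GN}
combined that method with raising of the order \cite{Leach}, and linearized
$V_{\rm I}$, $V_{\rm II}$, $V_{\rm III}$ and the TTW system. They conjectured
that the same can be done for every superintegrable system in two dimensions.

In 2021 they confirmed this for nineteen systems on curved surfaces, and asked
whether it remains true in higher dimensions, whatever the order of the
integrals \cite{GN21}. Nucci and Campoamor-Stursberg then linearized the
maximally superintegrable systems of Evans in flat three-dimensional space
\cite{NC21}, and later the minimally superintegrable ones \cite{NC22}. Each of
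these works treats a list of examples. As far as we know, neither a general
criterion nor a counterexample has been given.

Here we give both. The conjecture was stated without a formal definition of
linearizability, so we first fix one. It includes the linearizations of the four
systems of \cite{GN} just mentioned, and it allows arbitrary analytic
coordinates, an arbitrary new time, and linear equations of any order. If the
system is algebraic, each generic orbit $z$ carries a canonical compact Riemann
surface $\Gamma_z$. Theorem~\ref{thm:crit} says that:
\begin{itemize}
\item linear equations with constant coefficients exist exactly when $\Gamma_z$
has genus zero;
\item linear equations whose coefficients depend on the new time and on given
first integrals exist exactly when those integrals determine $\Gamma_z$ up to
isomorphism.
\end{itemize}
In Section~\ref{sec:counter} we find superintegrable systems for which
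$\Gamma_z$ determines the trajectory itself. They are not linearizable
(Theorems~\ref{thm:flat} and~\ref{thm:metric}). This disproves the conjecture of
\cite{GN}, and answers the question of \cite{GN21} negatively in every
dimension. Section~\ref{sec:quad} is a complement, which shows that in two
dimensions quadratic integrals cannot produce a counterexample.

Several ingredients are borrowed. The curve $\Gamma_z$ is built from the dual
equation of a family of paths, a notion found in Cartan \cite{Cartan}. Our
examples use a one-dimensional potential from Gravel's list \cite{Gravel}, and
copies of it are combined as in \cite{MSW}; their superintegrability is not
claimed as new. Section~\ref{sec:quad} uses the classical link between contact
curves and symmetric determinants, due to Hesse and Dixon
\cite[Ch.~4]{Dolgachev}.

\section{Linearity and the orbit curve}
\label{sec:crit}

All functions are analytic, and real ones are extended to complex values of
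their arguments. All statements are local: we may shrink an open set of phase
space and move to a generic point of it. We write $z=(z_1,\dots,z_{2n-1})$ for
independent first integrals, one of which is $H$. Their values label the orbits.
A \emph{path} is the projection of an orbit to configuration space, taken
without parametrization.

\subsection{Linearizations}

\begin{definition}\label{def:lin}
A \emph{linearization} of \eqref{ham} consists of the following data on some
open set of phase space:
\begin{itemize}
\item[(a)] coordinates $u_i=u_i(q,H)$, $i=1,\dots,n$, with
$\det(\partial u/\partial q)\neq0$ at fixed $H$;
\item[(b)] an independent variable $s(q,p)$ with $\dot s\neq0$, so that $(s,z)$
are coordinates on phase space;
\item[(c)] a vector $\psi(s,z)=(\psi_0,\dots,\psi_N)$, $N\geq n$, such that
$u_i=\psi_i/\psi_0$ for $i=1,\dots,n$, and which satisfies either
\begin{equation}
\partial_s\psi=A(z)\,\psi
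\label{const}
\end{equation}
or
\begin{equation}
\partial_s\psi=A(s,I)\,\psi,
\label{var}
\end{equation}
where $I=(I_1,\dots,I_k)$, $k\geq0$, are independent first integrals.
\end{itemize}
In case \eqref{const} the linearization has \emph{constant coefficients}. In
case \eqref{var} it is \emph{based on} $I$. The system is \emph{linearizable} if
it has a linearization with constant coefficients, or one based on integrals
that do not locally determine the path.
\end{definition}

Inhomogeneous and higher-order linear equations can be put in this form by
enlarging $\psi$. So can sums and products of solutions, and their multiples by
first integrals. Hence the $u_i$ may be arbitrary rational expressions in
solutions of linear equations. In case \eqref{var} these expressions may also
contain any function $f(s,I)$, since $\partial_sf=(\partial_sf/f)f$. It does not
matter whether the transformation is found through symmetries or otherwise.

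\begin{remark}
The linearizations in \cite{GN} have the following data:
\[
\begin{array}{llll}
V_{\rm I}: & u=(x_1^2/2,\ x_2^2/2), & s=t, & k=0;\\[2pt]
V_{\rm II}: & u=(x_1,\ x_2^2/2), & s=t, & k=0;\\[2pt]
V_{\rm III}: & u=(\varphi,\ 1/r), & s=\varphi, & I=J;\\[2pt]
\text{TTW}: & u=(r^2/2,\ \cos^2\kappa\varphi), & s=t-t_0, & I=(H,J).
\end{array}
\]
Here $J$ is the angular separation constant, $\kappa$ is the index of the TTW
potential, and $t_0$ is a time at which $\dot r=0$. The typical outcome of the
reduction method in \cite{GN21} has the same form as for $V_{\rm III}$: one
coordinate is the independent variable, and a function of the other solves a
linear equation containing the energy and a separation constant.
\end{remark}

\begin{remark}\label{rem:trivial}
Two restrictions keep the definition from being empty. First, if $I$ determines
the path, every Hamiltonian system gives equations
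$\ud q_i/\ud q_1=F_i(q_1,I)$, which are linear only because their coefficients
already contain the solution. Second, if $u$ could depend on $n$ commuting
integrals, the Hamilton--Jacobi quadratures would linearize every integrable
system. For $n=2$, dependence of $u$ on one integral other than $H$ is discussed
in Remark~\ref{rem:J}.
\end{remark}

\subsection{The orbit curve}

We call \eqref{ham} \emph{algebraically superintegrable} if $g^{ij}$, $V$ and
$z$ can be taken to be branches of algebraic functions of $(q,p)$ on a connected
domain. This includes integrals that are polynomials of any degree in the
momenta, with algebraic coefficients. We assume it for the rest of this section.
No algebraicity is required of $u$, $s$, $\psi$, $A$ or $I$.

Let $X$ be the Hamiltonian vector field. It spans the kernel of $\ud z$, and at
a generic point it is not tangent to the fibre $q=\text{const}$. Therefore we
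can write $z=(H,a,b)$, with $a,b\in\C^{n-1}$, in such a way that $(q,H,a)$ are
local coordinates. The orbits of a given energy through the point $q$ are then
given by
\begin{equation}
b=B(q,H,a).
\label{dual}
\end{equation}
Let $D_i=\partial/\partial a_i$ in the coordinates $(q,H,a)$, and put
$B_\alpha=D^\alpha b$ for each multi-index $\alpha\neq0$. For $n=2$, the curves
\eqref{dual} are the solutions of the dual equation, and the $B_\alpha$ are
their derivatives.

Let $\F$ be the field generated over $\C$ by $z$ and the components of all the
$B_\alpha$. It is stable under each $D_i$. It lies in $\C(q,p,z)$, since this
finite extension of $\C(q,p)$ is closed under differentiation. In particular
$\F$ is finitely generated.

\begin{lemma}\label{lem:coord}
The field $\F$ has transcendence degree $2n$, and it contains functions
$u_1,\dots,u_n$ as in Definition~\ref{def:lin}(a).
\end{lemma}

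\begin{proof}
Suppose that all components of $D_1b$ are first integrals. Then $[X,D_1]z=0$,
so $[X,D_1]=\lambda X$ for some function $\lambda$. Applying this to $q$ gives
$D_1\dot q=-\lambda\dot q$. But $D_1H=0$ means $g(\dot q,D_1\dot q)=0$, so
$\lambda=0$. Thus $D_1$ annihilates $q$ and $\dot q$, which contradicts
$D_1a_1=1$. Hence $\F$ contains $2n$ independent functions.

It follows that each $q_j$ is algebraic over $\F$. Apply $D_i$ to the monic
equation of least degree for $q_j$. Since $D_iq_j=0$, we get an equation of
lower degree over $\F$, which must be trivial. So the coefficients of the
minimal equations are functions of $(q,H)$ only. Each $\ud q_j$ is a combination
of their differentials, and therefore $n$ of them satisfy (a).
\end{proof}

Let $\F_0$ be the algebraic closure of $\C(z)$ in $\F$. By
Lemma~\ref{lem:coord}, $\F$ is the function field of a geometrically irreducible
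curve over $\F_0$. Thus there is a family $\mathcal G\to Z$ of smooth connected
projective curves with $\C(\mathcal G)=\F$ and $\C(Z)=\F_0$. Near a generic
point, phase space is identified with an open subset of $\mathcal G$, the
integrals $z$ are coordinates on $Z$, and each orbit is an open piece of a
fibre.

We call this fibre $\Gamma_z$ the \emph{orbit curve}. After shrinking $Z$, its
function field $\C(\Gamma_z)$ is the field generated by the restrictions of the
$B_\alpha$ to the orbit, and a fixed finite set of them suffices. Another choice
of $(a,b)$ changes the $B_\alpha$ rationally, with coefficients constant on the
orbit, so it gives the same curve. We denote by $\gamma$ the genus of
$\Gamma_z$. We denote by $\mu$ the number of moduli, i.e., the generic rank of
the map from $z$ to the isomorphism class of $\Gamma_z$.

The genus of a trajectory, viewed as an algebraic curve, depends on the
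coordinates. The next lemma shows that $\Gamma_z$, by contrast, can be recovered
rationally from the general solution written in \emph{any} coordinates and with
\emph{any} time.

\begin{lemma}\label{lem:rational}
Let $u$ and $s$ be as in Definition~\ref{def:lin}(a),(b), and write $u=u(s,z)$.
Then $\Delta=\det\partial u/\partial(s,b)\neq0$. Each component of each
$B_\alpha$ is a polynomial in the partial derivatives of $u(s,z)$, divided by a
power of $\Delta$.
\end{lemma}

\begin{proof}
Both $(u,H,a)$ and $(s,b,H,a)$ are coordinate systems, so $\Delta\neq0$. In the
second one
\[
D_i=\partial_{a_i}+(D_is)\,\partial_s+\sum_{j=1}^{n-1}(D_ib_j)\,\partial_{b_j}.
\]
Since $u$ depends only on $(q,H)$, we have $D_iu=0$. These are $n$ linear
equations, with determinant $\Delta$, for the $n$ unknowns $D_is$, $D_ib_j$. By
Cramer's rule the unknowns have the stated form. The ring of expressions of that
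form is therefore stable under $D_i$, and the claim follows by induction on
$|\alpha|$.
\end{proof}

We also need a weak form of the classical theorem of de Franchis and Severi.

\begin{lemma}\label{lem:count}
Consider a holomorphic family of smooth connected projective curves over a
connected base. If all their function fields embed over $\C$ in one finitely
generated field, then the curves are all isomorphic.
\end{lemma}

\begin{proof}
We may assume that the genus is positive. Let $W$ be a smooth projective model
of the field. The Jacobian of a curve dominated by $W$ is a quotient of the
Albanese variety of $W$. An abelian variety has countably many algebraic
subgroups, and each quotient has countably many polarizations. By Torelli's
theorem the principally polarized Jacobian determines the curve \cite{BL}.
Hence the image of the base in the moduli space is countable. It is also
connected, so it is a point.
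\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:crit}
Let \eqref{ham} be algebraically superintegrable.
\begin{itemize}
\item[(i)] It has a linearization with constant coefficients if and only if
$\gamma=0$. In that case the equations can be taken to be
$\partial_s^{\,r}\psi_i=0$, $i=0,\dots,n$, for some $r$.
\item[(ii)] It has a linearization based on given integrals $I$ if and only if,
near a generic point, the isomorphism class of $\Gamma_z$ is a function of $I$.
\end{itemize}
In particular, the least possible number $k$ of integrals in \eqref{var} is
$\mu$.
\end{theorem}

\begin{proof}
\emph{Necessity in (i).} We have $\psi=e^{sA(z)}\psi^0(z)$. For fixed $z$, every
partial derivative of $\psi$ with respect to $(s,z)$ is an exponential
polynomial in $s$, because the variational equations of \eqref{const} have
constant coefficients too. By Lemma~\ref{lem:rational}, $\C(\Gamma_z)$ lies in
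the field generated by finitely many exponential polynomials. Let
$\lambda_1,\dots,\lambda_m$ be a basis of the abelian group generated by their
exponents. Then
\[
\C(\Gamma_z)\subset\C(s,e^{\lambda_1s},\dots,e^{\lambda_ms}),
\]
and the generators on the right are algebraically independent. Thus an affine
space dominates $\Gamma_z$. So does a generic line in that space, and
$\gamma=0$.

\emph{Necessity in (ii).} Let $\Phi(s,I)$ be a fundamental matrix of
\eqref{var}, analytic in $(s,I)$. Then $\psi=\Phi(s,I(z))\psi^0(z)$. Every
partial derivative of $\psi$ is a linear combination of entries of partial
derivatives of $\Phi$, with coefficients that depend on $z$ only. Fix a value
$I^0$. By Lemma~\ref{lem:rational}, for every $z$ with $I(z)=I^0$ the field
$\C(\Gamma_z)$ lies in the field of functions of $s$ generated by the entries of
finitely many matrices $(\partial^\beta\Phi)(s,I^0)$. This field does not depend
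on $z$. By Lemma~\ref{lem:count}, $\Gamma_z$ is constant on the connected level
set $I=I^0$.

\emph{Sufficiency in (ii).} Take $u_1,\dots,u_n\in\F$ from
Lemma~\ref{lem:coord}. They restrict to rational functions on each $\Gamma_z$.
Let $z=\sigma(I)$ be a local section of $I$ through the base point. After
shrinking, there are isomorphisms
\[
\pi_z:\Gamma_z\to\Gamma_{\sigma(I(z))}
\]
that depend holomorphically on $z$ and are the identity on the section. For
$\gamma=0$ this holds because the family is locally trivial. For $\gamma\geq1$
the family is induced from the universal local deformation of one fibre, with a
marked point if $\gamma=1$ \cite[Ch.~XI]{ACG}. The base of that deformation maps
to the moduli space with finite fibres. Hence the inducing map is constant on
the level sets of $I$, which gives $\pi_z$.

Over the section choose a local coordinate $s$ along the fibres, and finitely
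many $B_\alpha$ that generate their function fields. Pull them back by $\pi_z$.
We obtain an independent variable $s$ and functions $f=(f_j(s,I))$ that generate
$\C(\Gamma_z)$ for every $z$. So for each $z$ the $u_i$ are quotients of
polynomials in $f$ with a common denominator. By Baire's theorem, the degrees of
these polynomials are bounded by some $d$ for a dense subset of an open set of
values of $z$.

Choose a maximal set $w_1,\dots,w_r$ of monomials in $f$ of degree at most $d$
whose Wronskian with respect to $s$ is not identically zero. Where it is
non-zero, they span all monomials of degree at most $d$, as functions of $s$.
The identities
\[
u_i\sum_{l=1}^r e_{0l}w_l=\sum_{l=1}^r e_{il}w_l,\qquad i=1,\dots,n,
\]
expanded in powers of $s$, form a homogeneous linear system for the constants
$e_{il}$, with coefficients holomorphic in $z$. It has a non-zero solution on a
dense set, and hence everywhere. Near a point where its rank is constant it has
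a non-zero holomorphic solution $e_{il}(z)$. Put
\[
\psi_i=\sum_{l=1}^r e_{il}(z)\,w_l(s,I),\qquad i=0,\dots,n.
\]
Then $\psi_0\not\equiv0$, since otherwise all $e_{il}$ would vanish. Thus
$u_i=\psi_i/\psi_0$. Each $\psi_i$ solves the linear equation
$\operatorname{Wr}(w_1,\dots,w_r,\psi_i)=0$, whose coefficients depend on
$(s,I)$ only. Adjoining the derivatives of the $\psi_i$ gives \eqref{var}.

\emph{Sufficiency in (i).} If $\gamma=0$, repeat this construction with $k=0$
and with $f=s$ an affine coordinate on $\PP^1$. Then $w_l=s^{l-1}$ and
$\partial_s^{\,r}\psi_i=0$.
\end{proof}

The linearizations constructed in this proof may be complex even if the system
is real.

\begin{corollary}\label{cor:mu}
An algebraically superintegrable system with non-constant potential is
linearizable if and only if $\mu\leq2n-2$. An algebraically superintegrable
geodesic flow is linearizable if and only if $\mu\leq2n-3$.
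\end{corollary}

\begin{proof}
The curvature vector of a path, multiplied by $2(H-V)$, is the normal component
of $-\nabla V$. If $V$ is not constant, a generic path therefore determines the
energy, and the paths depend on $2n-1$ parameters. If $V$ is constant they
depend on $2n-2$ parameters. In that case rescaling the momenta only changes the
choice of $(a,b)$, so $\Gamma_z$ again depends on the path alone. By
Theorem~\ref{thm:crit}(ii), admissible integrals $I$ must determine $\mu$
independent local moduli, and these moduli are themselves admissible. They fail
to determine the path exactly when $\mu$ is less than the number of parameters.
Finally, constant coefficients force $\gamma=0$ and so $\mu=0$.
\end{proof}

\section{Superintegrable systems that are not linearizable}
\label{sec:counter}

\subsection{A potential in Euclidean space}

Define $\xi(x)>0$ by
\begin{equation}
x=\frac{\xi^2}{2}-\frac1\xi .
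\label{xi}
\end{equation}
The right-hand side has positive derivative $\xi+\xi^{-2}$ and maps $(0,\infty)$
onto $\R$. So $\xi$ is algebraic, and analytic on the whole line. Put
$\xi_i=\xi(x_i)$ and consider
\begin{equation}
H_n=\half\sum_{i=1}^n\left(p_i^2-\xi_i^2\right).
\label{Hn}
\end{equation}
The equations of motion are
\[
\dot\xi_i=\frac{p_i}{\xi_i+\xi_i^{-2}},\qquad
\dot p_i=\frac{\xi_i}{\xi_i+\xi_i^{-2}}.
\]
They imply that
\begin{equation}
L_i=p_i^2-\xi_i^2,\qquad T_i=p_i\left(1-\frac{1}{L_i\xi_i}\right)
\label{LT}
\end{equation}
satisfy $\dot L_i=0$ and $\dot T_i=1$. Hence $L_1,\dots,L_n$ and
$c_i=T_1-T_i$, $i=2,\dots,n$, are $2n-1$ independent first integrals. The $c_i$
can be replaced by
\[
L_1L_ic_i=L_ip_1\left(L_1-\frac1{\xi_1}\right)-L_1p_i\left(L_i-\frac1{\xi_i}\right),
\]
which are polynomials of degree five in the momenta. Thus \eqref{Hn} is
maximally superintegrable in the usual sense.

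For $L\neq0$ the conic $p^2-\xi^2=L$ is a copy of $\PP^1$, with coordinate
$\zeta=p+\xi$. The function $T(\zeta;L)=p(1-1/(L\xi))$ has four simple poles on
it, namely the two points at infinity and the two points with $\xi=0$. Since
\[
\ud T=(\xi+\xi^{-2})\,\frac{\ud\xi}{p},
\]
its critical points are the six points with $\xi^3=-1$. At such a point
$\varepsilon=\xi^2=-1/\xi$ is a cube root of unity, and
$T=\pm(L+\varepsilon)^{3/2}/L$.

Let $C(L_1,L_2,c)\subset\PP^1\times\PP^1$ be the curve
\begin{equation}
T(\zeta_1;L_1)=T(\zeta_2;L_2)+c .
\label{curve}
\end{equation}
The critical values of its two sides are
\begin{equation}
\pm\frac{(L_1+\varepsilon)^{3/2}}{L_1}
\qquad\text{and}\qquad
c\pm\frac{(L_2+\varepsilon)^{3/2}}{L_2},\qquad\varepsilon^3=1 .
\label{twelve}
\end{equation}
We call $(L_1,L_2,c)$ \emph{regular} if $L_1L_2\neq0$ and these twelve numbers
are distinct. A generic triple is regular, and so is a generic triple with
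$L_1+L_2=0$.

\begin{lemma}\label{lem:rigid}
For a regular triple the curve \eqref{curve} is smooth and irreducible, of genus
nine. If these curves are all isomorphic along a holomorphic arc of regular
triples, then the arc is constant.
\end{lemma}

\begin{proof}
The two sides of \eqref{curve} have no common critical value, so the curve $C$
is smooth. It has bidegree $(4,4)$ on $\Sigma=\PP^1\times\PP^1$. Hence it is
connected and has genus $(4-1)^2=9$.

Write $\Theta$ for tangent sheaves and $\mathcal N$ for the normal bundle of
$C$. By the K\"unneth formula,
$\Theta_\Sigma(-C)=\mathcal O(-2,-4)\oplus\mathcal O(-4,-2)$ has $H^0=H^1=0$.
Therefore $H^0(\Theta_\Sigma|_C)=H^0(\Theta_\Sigma)$. Since $H^0(\Theta_C)=0$,
the normal sequence gives the exact sequence
\[
0\to H^0(\Theta_\Sigma)\to H^0(\mathcal N)\to H^1(\Theta_C),
\]
whose last arrow is the Kodaira--Spencer map.

Let $C_\theta$ be an arc of isomorphic curves. Its Kodaira--Spencer class
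vanishes. So its velocity is induced by a unique vector field on $\Sigma$, which
depends holomorphically on $\theta$. Integrating, we obtain pairs of M\"obius
maps $(g_1,g_2)$ that carry $C_0$ to $C_\theta$ and are the identity at
$\theta=0$.

The fibres of the left side of \eqref{curve} are the sets
$C\cap\{\zeta_2=\text{const}\}$. Thus $g_1$ carries fibres to fibres, and it
induces a M\"obius map $\chi_\theta$ on the values of the left side. The two
sides agree on $C$, so $g_2$ induces the same map on the values of the right
side. Consequently $\chi_\theta$ carries each of the numbers \eqref{twelve} at
$\theta=0$ to its continuation along the arc.

The first six numbers come in opposite pairs. Hence
$\chi_\theta(-w)=-\chi_\theta(w)$ at six points, and so identically. It follows
that $\chi_\theta$ preserves $\{0,\infty\}$, and by continuity
$\chi_\theta(w)=\lambda w$. The ratios $(L_1+\varepsilon)^3/(L_1+1)^3$ are then
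constant along the arc. So $L_1$ is constant and $\lambda=1$. Now the other six
numbers are constant as well. Their mean is $c$, and the same ratios show that
$L_2$ is constant.
\end{proof}

\begin{lemma}\label{lem:identify}
For a generic orbit of \eqref{Hn}, the field $\C(\Gamma_z)$ contains the
function field of $C(L_1,L_i,c_i)$ for each $i\geq2$. For $n=2$ we have
$\Gamma_z\simeq C(L_1,L_2,c_2)$.
\end{lemma}

\begin{proof}
Take $a=(L_2,\dots,L_n)$ and $b=(c_2,\dots,c_n)$. Let $L_i=y$ vary, with the
position, the energy and the other components of $a$ fixed. Then $e=L_1+L_i$ is
fixed, and the component $c_i$ of \eqref{dual} is
\begin{equation}
\sqrt{\xi_1^2+e-y}\left(1-\frac{1}{(e-y)\xi_1}\right)
-\sqrt{\xi_i^2+y}\left(1-\frac{1}{y\,\xi_i}\right).
\label{By}
\end{equation}
At the value of $y$ belonging to the given orbit, the two roots equal $p_1$ and
$p_i$. The derivatives of \eqref{By} at that value are among the $B_\alpha$.
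They are rational functions of $(\xi_1,p_1,\xi_i,p_i)$, i.e., rational functions
on $C=C(L_1,L_i,c_i)$. It suffices to show that they separate generic points of
$C$, for then they generate its function field.

Suppose that two generic points of $C$ give the same derivatives. They also give
the same value $c_i$, so the two functions \eqref{By} coincide. The two terms of
\eqref{By} have different finite branch points, because
$\xi_1^2+e+\xi_i^2=p_1^2+p_i^2\neq0$. Square roots of non-proportional linear
polynomials are linearly independent over $\C(y)$. Hence the terms agree
individually, up to order. They cannot be exchanged, since their squares behave
like $-y$ and $y$ at infinity.

The square of the second term is $(y+\xi_i^2)(y-1/\xi_i)^2/y^2$. Its multiple
zero determines $\xi_i$. The term itself then determines the branch of the root,
and so $p_i$. In the same way the first term determines $\xi_1$ and $p_1$. Thus
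the two points coincide. For $n=2$ there are no other $B_\alpha$, and the two
fields are equal.
\end{proof}

\begin{theorem}\label{thm:flat}
For every $n\geq2$, the maximally superintegrable system \eqref{Hn} on Euclidean
$\R^n$ is not linearizable on any open set. It has no linearization with
constant coefficients, and every linearization of the form \eqref{var} has
$k=2n-1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rigid} and~\ref{lem:identify}, $\Gamma_z$ covers a curve of
genus nine. So Theorem~\ref{thm:crit}(i) excludes constant coefficients. If a
linearization is based on $I$, then $\Gamma_z$ is constant on a generic
connected level set of $I$, by Theorem~\ref{thm:crit}(ii). By
Lemmas~\ref{lem:identify} and~\ref{lem:count}, each curve $C(L_1,L_i,c_i)$ is
constant there up to isomorphism. By Lemma~\ref{lem:rigid}, all $L_i$ and $c_i$
are constant there. The level set is therefore a single orbit, and $k=2n-1$.
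\end{proof}

\begin{remark}
Intermediate cases also occur. The potential $V=\sqrt{x_1}+\sqrt{x_2}$ has a
cubic integral \cite{Gravel}. With $E_i=p_i^2/2+\sqrt{x_i}$, the functions
\[
T_i=\frac{p_i^3}{3}-2E_ip_i
=-\frac23\left(2E_i+\sqrt{x_i}\right)\sqrt{2\left(E_i-\sqrt{x_i}\right)}
\]
satisfy $\dot T_i=1$. A generic orbit lies on the smooth cubic $T_1-T_2=c$ in
the $(p_1,p_2)$-plane. As in Lemma~\ref{lem:identify}, $c$ as a function of
$E_2$ at fixed energy determines its two terms separately. Their branch points
give $\sqrt{x_i}$, and their branches give $p_i$. Thus $\gamma=1$ and
$\mu\leq1$. This system is linearizable, but not with constant coefficients.
\end{remark}

\subsection{A geodesic flow with a cubic integral}

On a curved surface the order of the integral can be lowered to three. With
$\xi$ as in \eqref{xi}, consider the Riemannian metric
$(\xi_1^2+\xi_2^2)(\ud x_1^2+\ud x_2^2)$ on $\R^2$, i.e., the Hamiltonian
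\begin{equation}
H=\frac h2,\qquad h=\frac{p_1^2+p_2^2}{\xi_1^2+\xi_2^2}.
\label{Hg}
\end{equation}
Put
\begin{equation}
L=p_1^2-h\,\xi_1^2,\qquad
K=L\,(p_1-p_2)-h\left(\frac{p_1}{\xi_1}+\frac{p_2}{\xi_2}\right).
\label{LK}
\end{equation}
The hypersurface $h=1$ is the zero energy level of $H_2$, so the two systems
have the same orbits on it. There $L=L_1=-L_2$ and $K=Lc_2$. By homogeneity,
$h$, $L$ and $K$ are independent first integrals of \eqref{Hg}, of degrees two,
two and three in the momenta.

\begin{theorem}\label{thm:metric}
The superintegrable geodesic flow \eqref{Hg} is not linearizable on any open
set.
\end{theorem}

\begin{proof}
Take $a=-L/h$ and $b=K/(L\sqrt h)$. These integrals are homogeneous of degree
zero, and they label the geodesics. The function \eqref{dual} is \eqref{By} with
$i=2$, $e=0$ and $y=a$. The proof of Lemma~\ref{lem:identify} applies, because
$(-a,a,b)$ is generically regular and $\xi_1^2+\xi_2^2\neq0$. It gives
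$\Gamma_z\simeq C(-a,a,b)$. By Lemma~\ref{lem:rigid}, $\gamma=9$ and $\mu=2$.
The claim follows from Corollary~\ref{cor:mu}.
\end{proof}

\begin{remark}\label{rem:J}
The reduction method may fix a first integral $J$ other than the energy, so one
might allow coordinates $u(q,J)$ in Definition~\ref{def:lin}. A quadrature then
linearizes every planar system that separates in Cartesian coordinates,
superintegrable or not. For $H_2$ one takes $J=L_1$, $u=(T_1,x_2)$, $s=x_2$ and
$I=(L_1,L_2)$.

Theorem~\ref{thm:metric} remains true in this wider sense, for every integral
$J$ that is homogeneous of degree $m\neq0$ in the momenta, e.g., $J=L$ or $J=K$.
Indeed $\lambda=(J/h^{m/2})^{-1/m}$ is an integral of degree zero. The local
diffeomorphism $(x,p)\mapsto(x,\lambda p)$ maps each orbit to an orbit with the
same path, and it pulls $J$ back to $h^{m/2}$. So it turns a linearization with
coordinates $u(q,J)$ into one with coordinates $u(q,H)$.
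\end{remark}

\section{Linearity of the systems with quadratic integrals}
\label{sec:quad}

We now show that the order three in Theorem~\ref{thm:metric} cannot be lowered.
Let $n=2$. In this section $L=(H,L_1,L_2)$ denotes three first integrals, each
the sum of a quadratic form in $p$ and a function of $q$. We assume that the
three quadratic forms are linearly independent at a generic point, and that
\begin{equation}
R^2=P(L),\qquad R=\{L_1,L_2\},
\label{casimir}
\end{equation}
where $P$ is a polynomial of degree at most three with constant coefficients.

This is the usual closure relation of the quadratic algebra. The assumptions
hold for every second-order system with non-degenerate potential \cite{KKM}.
Every degenerate potential is obtained from a non-degenerate one by restricting
the parameters, and every metric with three independent quadratic integrals
carries a non-degenerate potential \cite{KKMP}; see also \cite[Sec.~2]{KM}. The
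only system with linearly dependent quadratic forms is the complex system
$E_{15}$. Thus the assumptions cover all second-order superintegrable systems on
real Riemannian surfaces.

\begin{proposition}\label{prop:quad}
Under these assumptions there are, near a generic point, coordinates
$u_1(q),u_2(q)$ and a change of time $\ud t=\rho(q)\,\ud\tau$ such that
\begin{equation}
\frac{\ud^2u_i}{\ud\tau^2}=\delta\,u_i-\beta_i,\qquad i=1,2,
\label{osc}
\end{equation}
where $\delta,\beta_1,\beta_2$ are affine functions of $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of cones.} For fixed $q$, $L(q,p)$ is an invertible
affine function of the symmetric matrix $pp^T$. Write its inverse as $M_q(L)$,
and put $Q_q=\det M_q$. The fibre over $q$ is mapped onto the quadric cone
$S_q=\{Q_q=0\}$ in $\C^3$. On this cone
\[
\nabla Q_q=\nu(q)\,\partial_{p_1}L\times\partial_{p_2}L,\qquad \nu\neq0,
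\]
as one checks on the model $L=(p_1^2,p_1p_2,p_2^2)$. Expanding the Jacobians and
using $\{H,L_j\}=0$ gives
\[
\frac{\partial(H,L_1,L_2)}{\partial(q_1,p_1,p_2)}=R\,\dot q_2,\qquad
\frac{\partial(H,L_1,L_2)}{\partial(q_2,p_1,p_2)}=-R\,\dot q_1 .
\]
So differentiation of $Q_q(L(q,p))=0$ with respect to $q$ yields
\begin{equation}
\partial_{q_1}Q_q=-\nu R\,\dot q_2,\qquad
\partial_{q_2}Q_q=\nu R\,\dot q_1\qquad\text{on }S_q .
\label{dQ}
\end{equation}
We shall use the fact that every linear automorphism of the symmetric
$2\times2$ matrices that preserves $\det=0$ has the form $M\mapsto GMG^T$.
Hence two parametrizations of a cone, both affine in $pp^T$, differ by a linear
change of $p$.

If $R\equiv0$, then by \eqref{dQ} the cone does not depend on $q$. Thus
$M_{q_0}(L)=mm^T$, where $m_1,m_2$ are commuting integrals linear in $p$. In
suitable coordinates they are the momenta, $H$ depends on them only, and
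$\ddot u=0$. From now on we fix $q_0$ with $R(q_0,\cdot)\not\equiv0$, and we
write $M=M_{q_0}$.

\emph{Step 2: a second family.} The polynomial $R(q_0,p)$ is odd and has degree
at most three. So it equals $\beta_1p_2-\beta_2p_1$, with
$\beta=(\beta_1,\beta_2)^T$ affine in $L$. By \eqref{casimir}, the polynomial
$\beta^T\adj(M)\beta-P$ vanishes on $S_{q_0}$. It therefore equals
$\delta\det M$, with $\delta$ affine in $L$. For $u\in\C^2$ put
\[
M(u)=M-u\beta^T-\beta u^T+\delta\,uu^T,\qquad \beta(u)=\beta-\delta u .
\]
Row and column operations give
\[
\det\begin{pmatrix}M(u)&\beta(u)\\ \beta(u)^T&\delta\end{pmatrix}
=\det\begin{pmatrix}M&\beta\\ \beta^T&\delta\end{pmatrix}=-P .
\]
For small $u$, the equation $\det M(u)=0$ defines a cone $\widetilde S_u$,
parametrized by $M(u)=mm^T$. On it $P=\widetilde R^2$, where
$\widetilde R=\beta_1(u)m_2-\beta_2(u)m_1$, and
\begin{equation}
\partial_{u_1}\det M(u)=-2\widetilde R\,m_2,\qquad
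\partial_{u_2}\det M(u)=2\widetilde R\,m_1 .
\label{dM}
\end{equation}

\emph{Step 3: the families coincide.} The cones $S$ near $S_{q_0}$ form a
manifold of dimension eight. Choose parametrizations $\ell_S(p)$, affine in
$pp^T$ and analytic in $S$, that extend $L(q_0,p)$. Composing a variation of the
equation of $S$ with $\ell_S$ identifies the tangent space at $S$ with the even
polynomials in $p$ of degree at most four without constant term.

Fix $p^0$ with $R(q_0,p^0)\neq0$. Let $R_S$ be the odd part of the cubic Taylor
polynomial of $\sqrt{P\circ\ell_S}$ at $p^0$, for the branch that extends
$R(q_0,\cdot)$. The products of $R_S$ with linear forms in $p$ define an
analytic distribution of rank two. Whenever $P\circ\ell_S$ is the square of an
odd polynomial, that polynomial is $\pm R_S$. Hence, by \eqref{dQ} and
\eqref{dM}, both $q\mapsto S_q$ and $u\mapsto\widetilde S_u$ are immersed
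integral surfaces through $S_{q_0}$. Both are swept out by the flows of two
vector fields spanning the distribution, so they coincide locally. This gives
coordinates $u(q)$ with $S_q=\widetilde S_{u(q)}$.

\emph{Step 4: the motion.} We now have $M(u(q))=mm^T$ on phase space, where $m$
is an invertible linear function of $p$. Differentiate $\det M(u)=0$ along the
motion. By \eqref{dM}, $\dot u$ is parallel to $m$. Both are invertible linear
functions of $p$, so $m=\rho(q)\dot u=\ud u/\ud\tau$. The diagonal entries of
$M(u)=mm^T$ read
\[
\left(\frac{\ud u_i}{\ud\tau}\right)^2=M_{ii}-2\beta_iu_i+\delta u_i^2 .
\]
Here $M_{ii}$, $\beta_i$ and $\delta$ are first integrals, and differentiation
gives \eqref{osc}.
\end{proof}

\begin{remark}
One more derivative turns \eqref{osc} into $u_i'''=\delta u_i'$. For
$V_{\rm I}$ one can take $u_i=x_i^2/2$, $\tau=t$ and $\delta=-4\omega^2$, which
is the linear system found in \cite{GN}.
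\end{remark}

\section{Conclusions}

For an algebraically superintegrable system, linearizability in the sense of
Definition~\ref{def:lin} is decided by the orbit curves. Their genus tells
whether constant coefficients are possible. Their moduli tell which first
integrals must appear in variable coefficients.

Superintegrability alone does not imply hidden linearity. In two dimensions the
conjecture of \cite{GN} holds for quadratic integrals, and it fails as soon as
one cubic integral is allowed. In Euclidean space it fails in every dimension
$n\geq2$ with integrals of order five. We have not determined whether the
Euclidean plane has a counterexample of order three or four.

\begin{thebibliography}{99}

\bibitem{Fris} I.~Fri\v{s}, V.~Mandrosov, Ya.~A.~Smorodinsky, M.~Uhl\'{\i}\v{r}
and P.~Winternitz, On higher symmetries in quantum mechanics,
\emph{Phys. Lett.} \textbf{16} (1965) 354--356.

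\bibitem{TTW} F.~Tremblay, A.~V.~Turbiner and P.~Winternitz, An infinite family
of solvable and integrable quantum systems on a plane,
\emph{J. Phys. A} \textbf{42} (2009) 242001.

\bibitem{Nucci96} M.~C.~Nucci, The complete Kepler group can be derived by Lie
group analysis, \emph{J. Math. Phys.} \textbf{37} (1996) 1772--1775.

\bibitem{NucLeach} M.~C.~Nucci and P.~G.~L.~Leach, The harmony in the Kepler and
related problems, \emph{J. Math. Phys.} \textbf{42} (2001) 746--764.

\bibitem{NucPost} M.~C.~Nucci and S.~Post, Lie symmetries and superintegrability,
\emph{J. Phys. A} \textbf{45} (2012) 482001.

\bibitem{GN} G.~Gubbiotti and M.~C.~Nucci, Are all classical superintegrable
systems in two-dimensional space linearizable?,
\emph{J. Math. Phys.} \textbf{58} (2017) 012902; arXiv:1602.00705.

\bibitem{Leach} P.~G.~L.~Leach, Equivalence classes of second-order ordinary
differential equations with only a three-dimensional Lie algebra of point
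symmetries and linearisation,
\emph{J. Math. Anal. Appl.} \textbf{284} (2003) 31--48.

\bibitem{GN21} G.~Gubbiotti and M.~C.~Nucci, Superintegrable systems in
non-Euclidean plane: hidden symmetries leading to linearity,
\emph{J. Math. Phys.} \textbf{62} (2021) 073503; arXiv:2101.05270.

\bibitem{NC21} M.~C.~Nucci and R.~Campoamor-Stursberg, Maximally superintegrable
systems in flat three-dimensional space are linearizable,
\emph{J. Math. Phys.} \textbf{62} (2021) 012702.

\bibitem{NC22} M.~C.~Nucci and R.~Campoamor-Stursberg, Minimally superintegrable
systems in flat three-dimensional space are also linearizable,
\emph{J. Math. Phys.} \textbf{63} (2022) 123510.

\bibitem{Cartan} \'E.~Cartan, Sur les vari\'et\'es \`a connexion projective,
\emph{Bull. Soc. Math. France} \textbf{52} (1924) 205--241.

\bibitem{Gravel} S.~Gravel, Hamiltonians separable in Cartesian coordinates and
third-order integrals of motion,
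\emph{J. Math. Phys.} \textbf{45} (2004) 1003--1019.

\bibitem{MSW} I.~Marquette, M.~Sajedi and P.~Winternitz, Two-dimensional
superintegrable systems from operator algebras in one dimension,
\emph{J. Phys. A} \textbf{52} (2019) 115202; arXiv:1810.05793.

\bibitem{Dolgachev} I.~V.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties},
2nd ed., Springer, 2004.

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~A.~Griffiths, \emph{Geometry of
Algebraic Curves, Volume II}, Springer, 2011.

\bibitem{KKM} E.~G.~Kalnins, J.~M.~Kress and W.~Miller Jr., Second-order
superintegrable systems in conformally flat spaces. I. Two-dimensional classical
structure theory, \emph{J. Math. Phys.} \textbf{46} (2005) 053509.

\bibitem{KKMP} E.~G.~Kalnins, J.~M.~Kress, W.~Miller Jr. and S.~Post, Structure
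theory for second order 2D superintegrable systems with 1-parameter potentials,
\emph{SIGMA} \textbf{5} (2009) 008; arXiv:0901.3081.

\bibitem{KM} E.~G.~Kalnins and W.~Miller Jr., Quadratic algebra contractions and
second-order superintegrable systems,
\emph{Anal. Appl.} \textbf{12} (2014) 583--612; arXiv:1401.0830.

\end{thebibliography}

\end{document}
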